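\documentclass{JHEP3}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\pg}{\phi_{\rm G}}
\newcommand{\bg}{\beta_{\rm G}}
\newcommand{\rg}{\rho_{\rm G}}

\title{Pulsar Planet Constraints on Screened Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that the planets of PSR B1257+12 constrain chameleon, symmetron and dilaton models more tightly than the orbital decay of binary pulsars. The recoil of the pulsar sets a lower limit on the planets' inertial masses, while their mutual perturbations measure the total force between them. The two together limit the scalar force. We convert this into a limit on the Galactic field $\pg$ using an inequality for the scalar charge that requires neither a thin shell nor a uniform density. For a $1.4M_\odot$ pulsar and coplanar orbits, the published timing solution gives $\pg/\mpl\lesssim3\times10^{-9}$, even for planets of pure iron. This holds for matter couplings above 1 (chameleons) or 10 (symmetrons and dilatons), and is eleven times smaller than the best published pulsar bound. It relaxes to about $8\times10^{-9}$ for a $2.3M_\odot$ pulsar and orbits tilted by $10^\circ$. The corresponding range of the scalar force is below a kiloparsec. Lunar laser ranging remains much more constraining at the position of the Sun.}

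\begin{document}

\section{Introduction}

Light scalar fields coupled to matter appear in many attempts to explain cosmic acceleration. They are viable only if the force they mediate is suppressed around dense bodies. In chameleon models \cite{KhW} this happens because the field becomes heavy, and in symmetron \cite{HK} and dilaton \cite{dil} models because its coupling $\beta$ becomes small (see \cite{unified} for a common description). In each case a well screened body of mass $m$ and radius $R$ has the scalar charge
\be
Q\simeq\frac{\pg}{\mpl\Phi},\qquad \Phi=\frac{G_{\rm N}m}{R},
\label{thin}
\ee
where $\pg$ is the field in the surrounding part of the Galaxy and $\mpl^2=1/8\pi G_{\rm N}$. Tests with screened bodies are therefore measurements of $\pg$, and bodies with shallow potentials are the most sensitive.

Brax, Davis and Sakstein \cite{BDS} studied the drift in the period of a binary pulsar caused by a time-dependent $\pg$. They limited the range of the scalar force in the Milky Way to about $10^6\bg^{-1/2}$ Mpc, where $\bg=\beta(\pg)$. Stronger limits were later obtained from dipole radiation in pulsar-white dwarf systems \cite{ZLZ,Z19,ZNZ} (see also \cite{Z22,BBD}). The best comes from PSR J1738+0333 \cite{Freire}, which gives $\pg/\mpl\le3.3\times10^{-8}$ in \cite{ZLZ} and
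\be
\pg/\mpl\le3.4\times10^{-8}
\label{old}
\ee
in \cite{Z19}, both at 95\% confidence. A recent analysis of 25 binaries \cite{DCZ} still relies on the same measurement of this system. The least compact bodies in these tests are white dwarfs with $\Phi\sim10^{-5}$.

Here we turn to the two outer planets, B and C, of PSR B1257+12 \cite{WF}. Their potentials are of order $10^{-9}$, so a field that saturates (\ref{old}) can make the scalar force between them stronger than gravity. The planets lie near a 3:2 resonance and perturb each other by an amount that has been predicted \cite{Rasio,Malhotra}, detected \cite{W94} and measured \cite{KW}. In General Relativity (GR) this measurement fixes their masses, and hence their orbital inclinations. A scalar force cannot be hidden in the masses indefinitely, since the planets must remain heavy enough to produce the observed motion of the pulsar. This is the origin of our bound.

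Comparing masses obtained from perturbations with those obtained from stellar recoil is a familiar check for exoplanets \cite{MM}. Iorio \cite{Iorio} used PSR B1257+12 to ask whether B and C fall equally towards the pulsar, and Vargas dos Santos and Mota \cite{VM} used exoplanet orbits to constrain screened models. We are not aware of earlier use of the force between pulsar planets to bound a screened field. Our data are the published parameters of \cite{KW}; we have not refitted the arrival times.

In section 2 we bound the ambient field in terms of the charge of a planet. Section 3 identifies what the timing solution measures when a scalar force is present. We derive the limits on the field and its range in section 4 and compare them with other tests in section 5, before concluding. Three supporting calculations are given in the appendix.

\section{The Scalar Charge of a Planet}

\subsection{Screened Models}

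We work in the Einstein frame with $c=1$. The field has a potential $V(\phi)$ and matter couples to $A^2(\phi)g_{\mu\nu}$, with $A\approx1$ and $\beta=\mpl\,d\ln A/d\phi$. A static spherical body of density $\rho(r)$ sources the field through
\be
\nabla^2\phi=U'(\phi)+\frac{\beta(\phi)\rho}{\mpl},
\label{KG}
\ee
where $U=V+\rg A$ is the effective potential of the ambient medium of density $\rg$. The field lies between $0$ and the minimum $\pg$ of $U$, which it approaches at infinity, and $U'\le0$ on this interval. We treat two couplings: $\beta=\bg$ for chameleons, and $\beta=\bg\phi/\pg$ for symmetrons and dilatons.

Equation (\ref{thin}) is not sufficient for our purposes. The charges of interest are of order one, so the shell need not be thin, and the structure of the planets is unknown. We need an inequality that survives both difficulties.

Define the flux through a sphere and the scalar charge by
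\be
q(r)=4\pi r^2\frac{d\phi}{dr},\qquad Q=\frac{2\mpl\,q(L)}{m},
\ee
where $L=1$ AU encloses the planetary system. An unscreened body has $Q=2\bg$. Since $U'\le0$, the flux does not increase with $r$ outside the body.

For chameleons $U'$ is large at small $\phi$, so we introduce a reference value $\phi_1=10^{-2}\pg$. For symmetrons and dilatons we set $\phi_1=0$. The effect of the potential above $\phi_1$ is measured by
\be
\delta=\frac{2\mpl}{m}\int_{r<L,\ \phi>\phi_1}|U'|\,d^3x,\qquad \hat Q=Q+\delta .
\label{delta}
\ee
We consider models whose range is much longer than $L$ and for which $\delta\le10^{-2}$. The appendix shows that this includes the standard models over a wide span of couplings.

The only property of the body that we use is an upper limit $\rho_*$ on its density. Let $R_*$ be the radius of a uniform ball of mass $m$ and density $\rho_*$. The enclosed mass then satisfies
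\be
m(r)\le m_*(r)\equiv m\min\left(1,r^3/R_*^3\right),
\label{cap}
\ee
and we write
\be
\Phi_*=\frac{G_{\rm N}m}{R_*}=6.96\times10^{-10}\left(\frac{m}{M_\oplus}\right)^{2/3}\left(\frac{\rho_*}{5.51\ {\rm g\,cm^{-3}}}\right)^{1/3}.
\label{Phi}
\ee
Throughout this section we suppose that $w\equiv\hat Q/2\bg<1$. The data will ensure this when $\bg$ is large enough.

\subsection{Constant Coupling}

Let $r_1$ be the largest radius at which $\phi=\phi_1$. Such a radius exists, because otherwise integrating (\ref{KG}) over $r<L$ would give $\hat Q=2\bg$. Integrating (\ref{KG}) between $r$ and $L$, we find for $r_1\le r\le L$
\be
q(r)\le\frac{\bg m}{\mpl}\left[w-1+\frac{m(r)}{m}\right].
\ee
This also holds for $r>L$, where $q(r)\le q(L)$. We now use (\ref{cap}). With $m_*$ in place of $m(r)$, the bracket is positive only for $r>yR_*$, where $y^3=1-w$. Hence
\begin{align}
\pg-\phi_1=\int_{r_1}^\infty\frac{q(r)\,dr}{4\pi r^2}
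&\le2\bg\mpl\Phi_*\left[\int_y^1\frac{s^3-y^3}{s^2}\,ds+1-y^3\right]\nonumber\\
&=3\bg\mpl\Phi_*\left(1-y^2\right).
\end{align}
The last expression is the familiar shell solution for a uniform ball \cite{KhW}, which is therefore the extreme case. We write the result as
\be
\pg-\phi_1\le\mpl\Phi_*\,\hat Q\,h(w),
\label{main}
\ee
with
\be
h(w)=\frac{3}{2w}\left[1-(1-w)^{2/3}\right].
\label{hc}
\ee
This function increases from $1$ at $w=0$ to $3/2$ at $w=1$.

\subsection{Field-Dependent Coupling}

For symmetrons and dilatons the matter term in (\ref{KG}) is $W\phi$, where $W=\bg\rho/(\mpl\pg)$. Let $u$ be the regular solution of $\nabla^2u=Wu$ that tends to one at infinity. It increases with $r$, obeys $0<u\le1$, and equals $1-\ell/r$ outside the body for some length $\ell$. Green's identity for $u$ and $\phi$ on the ball $r<L$ reads
\be
q(L)-4\pi\ell\left[\phi(L)+\frac{q(L)}{4\pi L}\right]=\int_{r<L}u\,U'\,d^3x .
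\ee
The bracket is at least $\pg$, since $q(r)\le q(L)$ beyond $L$. The right hand side is at least $-m\delta/2\mpl$. It follows that
\be
\hat Q\ge\frac{8\pi\mpl\,\ell\,\pg}{m}.
\label{ell}
\ee

The length $\ell$ is a scattering length and obeys the usual variational principle \cite{LY},
\be
4\pi\ell=\min_{v(\infty)=1}\int\left(|\nabla v|^2+Wv^2\right)d^3x ,
\ee
with the minimum attained at $v=u$. An integration by parts and (\ref{cap}) give
\be
\int u^2\,dm(r)-\int u^2\,dm_*(r)=\int\left[m_*(r)-m(r)\right]d(u^2)\ge0 .
\ee
Using $u$ as a trial function for the uniform ball therefore shows that $\ell$ is at least the scattering length of that ball. There the interior solution is proportional to $\sinh(zr/R_*)/r$ \cite{HK}, and so
\be
\ell\ge R_*\left(1-\frac{\tanh z}{z}\right),\qquad z^2=\frac{6\bg\mpl\Phi_*}{\pg}.
\ee
Substituting into (\ref{ell}), we obtain $w\ge3(z-\tanh z)/z^3$. The right hand side decreases from one to zero as $z$ grows. Thus $z\ge z_w$, where $z_w$ is the value giving equality, and $\pg\le6\bg\mpl\Phi_*/z_w^2$. This is again (\ref{main}), now with
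\be
h(w)=\frac{z_w}{z_w-\tanh z_w},\qquad w=\frac{3(z_w-\tanh z_w)}{z_w^3}.
\label{hs}
\ee
As before, $h$ increases with $w$ and $h(0)=1$.

\subsection{The Force Between Two Planets}

Between the bodies the field is a sum of Coulomb terms. Integrating the scalar stress tensor over a sphere around each body shows that it moves as a point charge \cite{HNS}. Planets B and C thus attract with the effective Newton constant
\be
G_{BC}=G_{\rm N}(1+\alpha),\qquad\alpha=\tfrac12Q_BQ_C\ge0 .
\label{alpha}
\ee
Each planet lowers the ambient field at the other by a fraction no larger than its radius divided by their separation. This is about $10^{-3}$ and we neglect it.

The pulsar has $\Phi\sim0.2$, so its charge is only a few times $\pg/\mpl$. Its attraction of the planets is Newtonian to better than a percent for $\pg\lesssim10^{-6}\mpl$. We restrict attention to this interval, which extends well above (\ref{old}).

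\section{Planetary Perturbations in the Newtonian Approximation}

\subsection{Equations of Motion}

Let $M$ be the mass of the pulsar and ${\bf r}_j$ the position of planet $j$ relative to it. The innermost planet, A, has about $0.02M_\oplus$ and is treated as Keplerian, as in \cite{KW}. For $(j,k)=(B,C)$ or $(C,B)$ we have
\be
\ddot{\bf r}_j=-G_{\rm N}(M+m_j)\frac{{\bf r}_j}{r_j^3}
+G_{\rm N}(1+\alpha)m_k\left[\frac{{\bf r}_k-{\bf r}_j}{|{\bf r}_k-{\bf r}_j|^3}-\frac{{\bf r}_k}{r_k^3}\right]
+\alpha\,G_{\rm N}m_k\frac{{\bf r}_k}{r_k^3}.
\label{eom}
\ee
The second term is the GR perturbation due to a planet of mass $(1+\alpha)m_k$. The third is left over because the planet's pull on the pulsar is not enhanced. It contains no 3:2 resonant term at first order in the eccentricities, and its effect is small.

The recoil of the pulsar, on the other hand, follows from momentum conservation and involves the inertial masses. Light is unaffected by a conformal coupling, so the amplitude of the delay due to planet $j$ is
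\be
x_j=\frac{m_j}{M}\,a_j\sin i_j,\qquad a_j^3=\frac{G_{\rm N}M}{n_j^2},
\ee
where $n_j$ is the mean motion and $i_j$ the inclination to the plane of the sky. As $\sin i_j\le1$,
\be
\frac{m_j}{M}\ge\frac{x_j}{a_j}.
\label{recoil}
\ee

\subsection{The Timing Signal}

The timing model of \cite{KMW,KW} adds to the Keplerian delays the perturbations of two coplanar planets. Their amplitudes are free parameters $\gamma_B$ and $\gamma_C$, fitted independently of the $x_j$. In GR one has $\gamma_j=m_j/M$, whereas (\ref{eom}) gives $\gamma_j\simeq(1+\alpha)m_j/M$. The model applies for $\gamma_j\lesssim6\times10^{-5}$ \cite{KMW}. Larger values would lock the planets in resonance or destabilise them \cite{Malhotra}, and neither is observed \cite{KW}.

Two effects can bias the fitted amplitudes. First, a mutual inclination $I$ weakens the perturbations by a factor $\kappa\le1$. The simulations reported in \cite{KMW} find $\kappa\approx1$ for $I\le2^\circ$ and $\kappa\approx0.8$ for $I\approx10^\circ$. We assume $I\lesssim10^\circ$, which is the domain of the timing model and is expected if the planets formed in a disc. This is an assumption, since the value $I\approx6^\circ$ found in \cite{KW} was derived using GR.

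Second, the last term of (\ref{eom}) is absent from the model. We compute its timing signal in the appendix and find that it can shift $\gamma_j$ by about $0.07\,\alpha m_j/M$ at most. We allow for $\epsilon\,\alpha m_j/M$ with $\epsilon=0.1$. Altogether,
\be
\gamma_j\ge\frac{m_j}{M}\left[\kappa+(\kappa-\epsilon)\alpha\right].
\label{gam}
\ee
Combining this with (\ref{recoil}) for planet B eliminates both its mass and its inclination:
\be
\alpha\le\frac{K-\kappa}{\kappa-\epsilon},\qquad K=\frac{\gamma_Ba_B}{x_B}.
\label{abound}
\ee

\section{Phenomenology}

\subsection{Comparison with Observations}

From twelve years of Arecibo data, Konacki and Wolszczan \cite{KW} find
\begin{align}
P_B&=66.5419(1)\ {\rm d},& x_B&=1.3106(1)\ {\rm ms},&\gamma_B&=9.2(4)\times10^{-6},\nonumber\\
P_C&=98.2114(2)\ {\rm d},& x_C&=1.4134(2)\ {\rm ms},&\gamma_C&=8.3(4)\times10^{-6},
\end{align}
with $1\sigma$ errors. We take the $2\sigma$ upper limits $\gamma_B\le10.0\times10^{-6}$ and $\gamma_C\le9.1\times10^{-6}$, which hold jointly at 95\% confidence. Kepler's law gives $a_B=179.4\,(M/1.4M_\odot)^{1/3}$ light seconds, and so we may set
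\be
K=1.369\left(\frac{M}{1.4M_\odot}\right)^{1/3}.
\ee
Let $\alpha_+$ denote the resulting limit (\ref{abound}). For the canonical mass $M=1.4M_\odot$ and coplanar orbits,
\be
\alpha\le\alpha_+=0.41 .
\ee
The mass of this pulsar has not been measured, so we also consider $M=2.3M_\odot$, close to the largest known pulsar masses. With $\kappa=0.8$ as well, the limit becomes $\alpha_+=1.16$.

Equation (\ref{gam}) also bounds both planetary masses from above:
\be
m_j\le m_+\,\frac{\kappa+(\kappa-\epsilon)\alpha_+}{\kappa+(\kappa-\epsilon)\alpha},\qquad
m_+=\frac{Mx_B}{a_B}=3.41\left(\frac{M}{1.4M_\odot}\right)^{2/3}M_\oplus .
\label{mass}
\ee

\subsection{The Background Scalar Field}

By (\ref{alpha}), one of the two planets has $Q\le\sqrt{2\alpha}$. We apply (\ref{main}) to that planet. Its radius is unknown, so we take for $\rho_*$ an upper limit on the central density of a planet of pure iron. This limit is derived in the appendix and includes the compression caused by the scalar force.

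It remains to maximise over the unknown $\alpha\le\alpha_+$. By (\ref{Phi}) and (\ref{mass}), the product $\Phi_*\hat Q$ is bounded by a constant times
\be
\left(\sqrt{2\alpha}+\delta\right)\left[\kappa+(\kappa-\epsilon)\alpha\right]^{-2/3}.
\ee
For $\delta\le10^{-2}$ this increases with $\alpha$ throughout $0\le\alpha\le2$, and so does $h$. The weakest bound therefore occurs at $\alpha=\alpha_+$ and $m=m_+$, which gives our main result:
\be
\frac{\pg-\phi_1}{\mpl}\le\Phi_*(m_+,\rho_*)\;\hat Q_+\;h\!\left(\frac{\hat Q_+}{2\bg}\right),\qquad\hat Q_+=\sqrt{2\alpha_+}+0.01 .
\label{result}
\ee
It is valid whenever $2\bg>\hat Q_+$, and it tightens as $\bg$ increases.

For example, the canonical case has $\hat Q_+=0.916$ and $\Phi_*=2.92\times10^{-9}$. A chameleon with $\bg=1$ has $w=0.458$ and $h=1.098$. Hence, for all $\bg\ge1$ within our assumptions,
\be
\frac{\pg}{\mpl}\le3.0\times10^{-9}.
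\label{canon}
\ee
Table \ref{tab} lists the other cases.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc|ccc}
\hline
 & & & & & & Chameleon & \multicolumn{2}{c}{Symmetron, dilaton}\\
$M/M_\odot$ & $\kappa$ & $\alpha_+$ & $m_+/M_\oplus$ & $\rho_*$ & $10^9\Phi_*$ & $\bg\ge1$ & $\bg\ge10$ & $\bg\ge2$\\
\hline
1.4 & 1 & 0.41 & 3.41 & 35 & 2.92 & 3.0 & 3.1 & 4.1\\
1.4 & 0.8 & 0.81 & 3.41 & 40 & 3.05 & 4.6 & 4.7 & 6.8\\
2.3 & 0.8 & 1.16 & 4.74 & 60 & 4.35 & 8.3 & 8.2 & 13\\
\hline
\end{tabular}
\caption{The last three columns are upper limits on $10^9\,\pg/\mpl$ at 95\% confidence, from (\ref{result}) with (\ref{hc}) or (\ref{hs}). The density $\rho_*$ is in ${\rm g\,cm^{-3}}$. The published binary pulsar limit (\ref{old}) is 34 in the same units.}
\label{tab}
\end{table}

These limits scale as $\rho_*^{1/3}$ and are conservative in this respect. A planet of $3.4M_\oplus$ with the composition of the Earth has $R\approx1.4R_\oplus$, for which the thin shell formula (\ref{thin}) would give about $1.5\times10^{-9}$ in place of (\ref{canon}).

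\subsection{The Range and the Time-variation}

Following \cite{BDS}, suppose that the field sits at the minimum of the effective potential for the local Galactic density. Differentiating $U'(\pg)=0$ with respect to $\rg$ gives
\be
m_{\rm G}^2\frac{d\pg}{d\rg}=-\frac{\bg}{\mpl},
\ee
where $m_{\rm G}^2=U''(\pg)$. Define the slope $\sigma=-d\ln\pg/d\ln\rg$, which equals $1/(n+1)$ for $V\propto\phi^{-n}$. The range $\lambda_{\rm G}=1/m_{\rm G}$ then obeys $\lambda_{\rm G}^2=\sigma\mpl\pg/(\bg\rg)$, and $\pg/\mpl\le3.1\times10^{-9}$ implies
\be
\lambda_{\rm G}\lesssim420\left(\frac{\sigma}{\bg}\right)^{1/2}\left(\frac{10^{-24}\ {\rm g\,cm^{-3}}}{\rg}\right)^{1/2}{\rm pc}.
\label{range}
\ee
The coefficient becomes 690 pc for $\pg/\mpl\le8.3\times10^{-9}$. For $\sigma$ of order one, both are about nine orders of magnitude below the range allowed in \cite{BDS}.

The same supposition gives $\dot\phi_{\rm G}=-\sigma\pg\dot\rho_{\rm G}/\rg$. If the density evolves on the Hubble time, as modelled in \cite{BDS}, then $|\dot\phi_{\rm G}|/\mpl\lesssim3\times10^{-9}\sigma H_0$. Unlike (\ref{result}), this last estimate depends on a model of the Galactic environment.

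\section{Comparison with Other Tests of Modified Gravity}

The chameleon limits in table \ref{tab} improve on (\ref{old}) by factors of 11, 7 and 4. The gain is similar for symmetrons and dilatons with $\bg\ge10$. Dipole radiation is quadratic in $\pg$, so the excess period decay of PSR J1738+0333 would have to be measured over 100 times more precisely to match the first row, and about 17 times more precisely to match the last.

The other precise test of conservative forces with a pulsar is the triple system PSR J0337+1715. Its equivalence principle parameter corresponds here to half the product of the charges of the two white dwarfs, and is below $1.5\times10^{-6}$ in the more constraining analysis of \cite{Voisin}. The inner white dwarf has $\Phi\approx4.6\times10^{-6}$ \cite{Kaplan}, and the outer one, of about $0.4M_\odot$, should have $\Phi\approx6\times10^{-5}$. Equation (\ref{thin}) then gives the estimate $\pg/\mpl\lesssim3\times10^{-8}$, no better than (\ref{old}).

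Our bound has two limitations. First, the scalar force between the planets cannot exceed $\alpha=2\bg^2$, so we obtain no constraint for $\bg$ below $0.46$, $0.65$ and $0.77$ in the three rows of table \ref{tab}. In particular we do not constrain $f(R)$ gravity, where $\beta=1/\sqrt6$. Binary pulsars remain the better probe at weak coupling.

Second, we do not improve on the solar system. Lunar laser ranging gives $\pg/\mpl\le7.8\times10^{-15}$ near the Sun \cite{ZNZ}. Our limit applies to a different place, about 0.6 kpc above the Galactic plane, and is independent of that result. Nevertheless, in any model where the field takes comparable values at the two locations, lunar ranging is stronger by more than five orders of magnitude.

\section{Conclusions}

We have used the planets of PSR B1257+12 to test screened modified gravity. Pulsar timing measures their mutual attraction and sets a floor on their inertial masses, which limits the scalar force between them to about the strength of gravity or less. Their Newtonian potentials are so small that this coarse limit is more informative than the precise decay rates of binary pulsars. For nearly coplanar orbits, and couplings $\bg\ge1$ for chameleons or $\bg\ge10$ for symmetrons and dilatons, we find
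\be
\pg/\mpl\lesssim(3\mbox{--}8)\times10^{-9},
\ee
depending on the pulsar's mass and the tilt between the orbits. To our knowledge this is the strongest bound on the Galactic field obtained from a pulsar system.

The data we have used end in 2003. A fit of (\ref{eom}) to a longer and more precise data set, with the mutual inclination left free, could test our geometrical assumption. Detecting the small signal from the last term of (\ref{eom}) would also measure $\alpha$ without reference to the mass of the pulsar.

\section{Appendix}

\subsection{The Effect of the Potential}

We estimate $\delta$, defined in (\ref{delta}). Outside the body $\phi$ is superharmonic and non-negative, so the maximum principle gives $\phi\ge\pg(1-R/r)$. For a chameleon with $V\propto\phi^{-n}$ we have $|U'|\le(\bg\rg/\mpl)(\pg/\phi)^{n+1}$. Using $\phi\ge\pg/2$ for $r>2R$ and $\phi>\phi_1$ elsewhere in the integral,
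\be
\delta\le2\bg\rg\left[2^{n+1}\frac{4\pi L^3}{3m}+\frac{8\times10^{2n+2}}{\bar\rho}\right],
\ee
where $\bar\rho$ is the mean density of the planet. Take $m\ge2.8M_\oplus$, $\bar\rho\ge1\ {\rm g\,cm^{-3}}$, $\rg=10^{-24}\ {\rm g\,cm^{-3}}$ and $n\le4$. Then $\delta\le6\times10^{-11}\bg$, which is below $10^{-2}$ for $\bg\le10^8$.

For the symmetron $|U'|\le m_{\rm G}^2(\pg-\phi)$. The same holds for the dilaton when $V'$ is effectively constant between $0$ and $\pg$. Since $q(r)\le m\hat Q/2\mpl$ everywhere, we have $\pg-\phi\le m\hat Q/(8\pi\mpl r)$, and therefore $\delta\le\frac12(m_{\rm G}L)^2\hat Q$. A range above 10 AU is sufficient for the charges considered here.

\subsection{The Non-resonant Term}

We may use circular coplanar orbits, with mean longitudes $\lambda_j$, to evaluate the last term of (\ref{eom}). Its magnitude is $F=\alpha(m_k/M)n_k^2a_k$. With $D=\lambda_j-\lambda_k$ and $\omega=n_j-n_k$, the radial and tangential displacements of planet $j$ obey
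\be
\ddot\xi-2n_j\dot\eta-3n_j^2\xi=F\cos D,\qquad\ddot\eta+2n_j\dot\xi=-F\sin D .
\ee
The forced solution is $\xi=X\cos D$ and $\eta=Y\sin D$, where
\be
X=\frac{1+2n_j/\omega}{n_j^2-\omega^2}\,F,\qquad Y=\frac{F-2n_j\omega X}{\omega^2}.
\ee
The resulting delay is
\be
\frac{x_j}{2a_j}\left[(X+Y)\sin(2\lambda_j-\lambda_k)+(X-Y)\sin\lambda_k\right].
\ee
The second term is absorbed by a negligible change in $x_k$. For $n_C/n_B=0.6775$, the first has amplitude $9.6\,\alpha x_Bm_C/M$ when $j=B$ and $14.4\,\alpha x_Cm_B/M$ when $j=C$. Evaluated with $m_k/M=\gamma_k$, these are $0.10\,\alpha\ \mu$s and $0.19\,\alpha\ \mu$s, with a combined root mean square (rms) of $0.15\,\alpha\ \mu$s.

The signal that determines the $\gamma_j$ is the oscillation of the longitudes at the frequency $\nu=3n_C-2n_B$. First order resonant theory \cite{LXW} gives its amplitudes as
\be
\delta\lambda_B=6\gamma_C\frac{a_B}{a_C}\frac{n_B^2}{\nu^2}|Z|,\qquad
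\delta\lambda_C=9\gamma_B\frac{n_C^2}{\nu^2}|Z|,
\ee
where $Z=-2.03\,e_Be^{i\varpi_B}+2.48\,e_Ce^{i\varpi_C}$. The elements of \cite{KW} are $e_B=0.0186$, $e_C=0.0252$ and $\varpi_B-\varpi_C\approx142^\circ$, so $|Z|\approx0.095$. The delays $x_j\delta\lambda_j$ are then $4.5\ \mu$s and $4.8\ \mu$s. Each is a product of two sinusoids, with an rms of at least $2.2\ \mu$s.

By the Cauchy-Schwarz inequality, an unmodelled signal changes a least-squares amplitude by a fraction no larger than the ratio of its rms to that of the template. Both signals are linear in the planetary masses, so the shift in $\gamma_j$ is at most $(0.15/2.2)\,\alpha m_j/M\approx0.07\,\alpha m_j/M$. The value $\epsilon=0.1$ leaves room for the part of the template absorbed by the Keplerian parameters. The true shift should be much smaller, because the frequencies $2n_j-n_k$ are well separated from the resonant sidebands $n_j\pm\nu$.

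\subsection{The Maximal Density}

We extend the classical bound on the central pressure of a self-gravitating sphere \cite{Chandra} to include the scalar force. Let the density be largest at the centre, where it equals $\rho_c$, and let $R_c$ be the radius of a uniform ball of mass $m$ and density $\rho_c$. With $\mu=m(r)/m$, we have $r\ge R_c\mu^{1/3}$.

Outside any chameleon core $dq=\beta\,dm/\mpl$, and inside the core $q$ is negligible. We neglect the pressure due to the potential itself. For chameleons this requires $\bg\phi_c/\mpl\ll\Phi$, where $\phi_c$ is the minimum at density $\rho_c$. Near our bound this means $\bg\ll10^{12}$ for $n=1$ and $\bg\ll10^5$ for $n=4$. Hydrostatic equilibrium then gives
\be
P_c=\int\frac{G_{\rm N}m(r)\,dm(r)}{4\pi r^4}+\int\frac{q\,dq}{16\pi^2r^4}.
\ee
The first integral is at most $3G_{\rm N}m^2/8\pi R_c^4$. The slope $dq/d\mu$ does not decrease outwards, so $q(\mu)\le\mu\,q(1)$. An integration by parts then shows that
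\be
\int\mu^{-4/3}q\,dq=\frac12q(1)^2+\frac23\int_0^1q^2\mu^{-7/3}d\mu\le\frac32q(1)^2 .
\ee
Using $q(1)^2\simeq2\pi G_{\rm N}Q^2m^2$ and $Q^2\le2\alpha$, we arrive at
\be
P_c\le(1+\alpha)\,\frac{G_{\rm N}}{2}\left(\frac{4\pi}{3}\right)^{1/3}m^{2/3}\rho_c^{4/3}.
\label{press}
\ee
By (\ref{mass}), the bound on $(1+\alpha)m^{2/3}$ is largest at $\alpha=\alpha_+$ and $m=m_+$.

Iron is the densest plausible bulk constituent of a planet. We use the Vinet fit of \cite{Smith},
\be
P=3K_0\,\frac{1-\zeta}{\zeta^2}\exp\left[\tfrac32(K_0'-1)(1-\zeta)\right],\qquad\zeta=(\rho_0/\rho)^{1/3},
\ee
with $\rho_0=8.43\ {\rm g\,cm^{-3}}$, $K_0=177.7$ GPa and $K_0'=5.64$, extrapolated beyond the measured 1.4 TPa. At $35$, $40$ and $60\ {\rm g\,cm^{-3}}$ it gives $7.2$, $10.2$ and $26.8$ TPa. The limits (\ref{press}) for the three rows of table \ref{tab} at these densities are $6.5$, $9.9$ and $25.4$ TPa. Since the pressure of iron rises faster than $\rho^{4/3}$, the central density must lie below the tabulated $\rho_*$ in each case.

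\end{document}
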